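# Trace forms on Lie algebras in characteristics two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite-dimensional Lie algebras over an algebraically closed field of characteristic 2 or 3 that have a representation with nondegenerate trace form. We also determine the simple Lie algebras with a quotient trace form. This completes the classifications of Block and Block–Zassenhaus, which assume characteristic greater than 3. It extends Garibaldi's nondegeneracy criterion from rational representations of almost simple groups to all representations of all Lie algebras. We also extend that criterion to all connected linear algebraic groups.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>0$. Lie algebras and modules are finite-dimensional, and are not assumed to be restricted. A representation $\rho$ of $L$ has the *trace form* $(x,y)=\operatorname{tr}\rho(x)\rho(y)$. Its radical $L^\perp$ is an ideal, and the induced form on $L/L^\perp$ is a *quotient trace form*.

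The prime $p$ is *very good* for type $A_{n-1}$ if $p\nmid n$, for types $B,C,D$ if $p>2$, for $G_2,F_4,E_6,E_7$ if $p>3$, and for $E_8$ if $p>5$. Let $\mathcal S_p$ be the class of algebras $\operatorname{Lie}(G)$ with $G$ almost simple and $p$ very good for $G$. These algebras are simple. Let $\mathcal S_p^+$ consist of $\mathcal S_p$ and the simple algebras $\mathfrak{psl}_n$ with $p\mid n$ and $n\ge3$.

### Previous results

* Garibaldi [G, Theorem A] proved that a split almost simple group has a rational representation with nondegenerate trace form if and only if $p$ is very good. He also determined when it has one with nonzero trace form. With Premet he showed that every representation of the Lie algebra $E_8$ has zero trace form when $p\le5$ [G, Theorem B].
* For $p>3$, Block [B1] proved that a simple Lie algebra with a quotient trace form is classical, and later described all quotients $L/L^\perp$ [B2]. The one undecided simple algebra, $E_8$ for $p=5$, was excluded in [G].
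* For $p>3$, Block and Zassenhaus [BZ] proved that a Lie algebra with a nondegenerate trace form is a direct sum of one-dimensional algebras, algebras $\mathfrak{gl}_n$ with $p\mid n$, and classical simple algebras other than $\mathfrak{psl}_n$ with $p\mid n$.
* For arbitrary Lie algebras with $p\le3$, the classifications I know concern the Killing form. They are due to Brown [Br] for $p=3$ and to Vasiu [V] over any base. Vasiu uses that the Casimir element acts as the identity on the adjoint module. For other trace forms it can act as zero, as it does for $\mathfrak{so}_5$ when $p=3$ and for $\mathfrak{sl}_{2n+1}$ when $p=2$.

### Results

**Theorem 1.** *A Lie algebra over $k$ has a representation with nondegenerate trace form if and only if it is a direct sum of ideals, each of which is one-dimensional, isomorphic to $\mathfrak{gl}_n$ with $p\mid n$, or in $\mathcal S_p$.*

In particular, a simple Lie algebra has a nonzero trace form if and only if it lies in $\mathcal S_p$. For $p=2$ these are just the $\mathfrak{sl}_n$ with $n\ge3$ odd. For $p=3$ they are the $\mathfrak{sl}_n$ with $3\nmid n$ and the simple orthogonal and symplectic algebras.

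**Theorem 2.** *Let $p\in\{2,3\}$, and let $L$ be any Lie algebra with any trace form. Every nonabelian chief factor of $L/L^\perp$ lies in $\mathcal S_p^+$. If $L$ is perfect, then $L/L^\perp$ is a direct sum of members of $\mathcal S_p^+$, and every such sum occurs.*

Together with [B1] and [G], this shows that in every characteristic the simple Lie algebras with a quotient trace form are exactly those in $\mathcal S_p^+$.

For a reductive group with root datum $(X,\Phi,Y,\Phi^\vee)$, the prime $p$ is *pretty good* (see Herpel [He]) if it is good and neither $X/\mathbb Z\Phi$ nor $Y/\mathbb Z\Phi^\vee$ has $p$-torsion. For almost simple groups this is the same as very good.

**Theorem 3.** *A smooth connected affine $k$-group has a rational representation with nondegenerate trace form if and only if it is reductive and $p$ is pretty good for it.*

The main new results are Theorem 1 for $p=2,3$ and Theorem 2. Simple Lie algebras have not been classified in these characteristics, and the proofs use no such classification. Theorem 3 is a shorter supplement that builds on [G].

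The root space approach follows Seligman and Block. The conjugation step in Lemma 6.1 comes from Premet's appendix to [G].

### Standard facts

For (F1)–(F4) see [J] and [SF].

**(F1)** Let $L\subseteq\mathfrak{gl}(V)$ be closed under $p$-th powers, and let $T$ be a maximal torus of $L$. Then $T=T_0\otimes_{\mathbb F_p}k$, where $T_0=\{t\in T:t^p=t\}$. The centralizer $H$ of $T$ is nilpotent, and the semisimple part $u_s$ of each $u\in H$ lies in $T$.

**(F2)** If $\hat L$ is the $p$-envelope of $L$ in $\mathfrak{gl}(V)$, then $[\hat L,\hat L]=[L,L]$, and ideals of $L$ are ideals of $\hat L$.

**(F3)** (Engel–Jacobson) The span of a set of nilpotent operators closed under brackets consists of nilpotent operators.

**(F4)** If $u\in M\subseteq\mathfrak{gl}(V)$ and $\operatorname{ad}u$ is nilpotent on $M$, then the generalized eigenspaces of $u$ are $M$-stable. Irreducible modules of nilpotent Lie algebras have $p$-power dimension.

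**(F5)** (Curtis [C]) The irreducible restricted $\mathfrak{sl}_n$-modules are the irreducible $\mathrm{SL}_n$-modules with restricted highest weight. For $p=3$, the irreducible restricted $\mathfrak{psl}_3$-modules therefore have highest weights $(0,0),(1,1),(2,2)$. They are the trivial, adjoint and Steinberg modules, of dimensions $1,7,27$.

**(F6)** (See [Ho].) In good characteristic, the Lie algebra of a simply connected almost simple group is simple unless it is $\mathfrak{sl}_n$ with $p\mid n$.

## 2. Root spaces

In Sections 2–4, $p\in\{2,3\}$ and $L\subseteq\mathfrak{gl}(V)$ is closed under $p$-th powers. Put $R=L^\perp$ and $\mathfrak g=L/R$. We often use the same letter for an element of $L$ and its image in $\mathfrak g$.

Choose $T$ and $H$ as in (F1), and put $\Lambda=\operatorname{Hom}(T_0,\mathbb F_p)\subseteq T^*$. There are weight decompositions
$$V=\bigoplus_{\lambda\in\Lambda}V_\lambda,\qquad L=H\oplus\bigoplus_{\gamma\ne0}L_\gamma,\qquad \mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha .$$
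Here $\Phi$ is the set of nonzero weights of $\mathfrak g$, which we call *roots*. The form is nondegenerate on $\mathfrak h$ and pairs $\mathfrak g_\alpha$ perfectly with $\mathfrak g_{-\alpha}$. With $d_\lambda=\dim V_\lambda$ we have
$$(t,t')=\sum_\lambda d_\lambda\lambda(t)\lambda(t')\qquad(t,t'\in T).\tag{1}$$

For $u\in H$ and $t\in T$ we have $(u,t)=(u_s,t)$. So the radical of the form (1) is $T\cap R$, on which all roots vanish. For each $\gamma$ in the $\mathbb F_p$-span of $\Phi$ we may therefore choose $t_\gamma\in T_0$ with $(t_\gamma,t)=\gamma(t)$ for all $t\in T$. It is unique modulo $R$. Put
$$(\beta,\gamma)=(t_\beta,t_\gamma)\in\mathbb F_p,\qquad \gamma(u)=\gamma(u_s)=(t_\gamma,u)\quad(u\in H).$$
Thus $\gamma$ is linear on $H$, and $\gamma(u)$ is the only eigenvalue of $\operatorname{ad}u$ on $L_\gamma$.

Fix an $\mathbb F_p$-linear map $\pi:k\to\mathbb F_p$ with $\pi(1)=1$. It induces $\pi:T\to T_0$, with $\lambda(\pi t)=\pi(\lambda(t))$ for $\lambda\in\Lambda$.

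Let $x\in L_\gamma$ with $\gamma\neq0$. Then $x^p\in H$. By cyclicity of the trace, $q_\lambda(x)=\operatorname{tr}(x^p|V_\lambda)$ depends only on the coset $\lambda+\mathbb F_p\gamma$. Summing over each coset gives, for $t\in T$,
$$(x^3,t)=0\quad(p=3),\qquad\qquad (x^2,t)=q(x)\gamma(t)\quad(p=2).\tag{2}$$
In the second formula $q=\sum q_\lambda$, with one term for each coset. It is a quadratic form on $L_\gamma$ whose polar form is the trace form.

**Lemma 2.1.** *Let $\Gamma$ be a totally isotropic subspace of the span of $\Phi$. Then*
$$N_\Gamma=\{u\in H:\Gamma(u)=0\}\oplus\bigoplus_{0\ne\gamma\in\Gamma}L_\gamma$$
*is a subalgebra, and its elements act nilpotently on $H+N_\Gamma$.*

*Proof.* Let $\beta\in\Gamma$. Invariance of the form gives $\beta([H,H])=0$. It also gives $\beta([x,y])=(\beta,\gamma)(x,y)=0$ for $x\in L_\gamma$, $y\in L_{-\gamma}$ and $0\ne\gamma\in\Gamma$. So $N_\Gamma$ is a subalgebra. By (2), $\beta(x^p)=0$. Hence all weight vectors in $N_\Gamma$ act nilpotently on $H+N_\Gamma$, and (F3) applies. ∎

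**Lemma 2.2.** *The algebra $\mathfrak h$ is abelian and acts on $\mathfrak g_\alpha$ by the scalar function $\alpha$. In $\mathfrak g$,*
$$[x,y]=(x,y)t_\alpha\qquad(x\in\mathfrak g_\alpha,\ y\in\mathfrak g_{-\alpha}).\tag{3}$$
*Moreover, for $\alpha,\beta\in\Phi$ and $x\in L_\alpha$:*

*(a) If $p=3$, then $(\alpha,\alpha)\ne0$ and $(\operatorname{ad}x)^3=0$ on $\mathfrak g$.*

*(b) If $p=2$, then $(\alpha,\alpha)=0$, and $(\operatorname{ad}x)^2$ acts on $\mathfrak g_\beta$ as $q(x)(\alpha,\beta)$. If $\alpha\neq\beta$ and $(\alpha,\beta)=0$, then $[\mathfrak g_\alpha,\mathfrak g_\beta]=0$.*

*Proof.* Formula (3) follows from the first assertion by pairing with $\mathfrak h$.

Let $p=3$. For $u\in H$ we have $(u,u)=\sum d_\lambda\lambda(u_s)^2$. Whenever $3\nmid d_\lambda$, the function $\lambda(u_s)=\operatorname{tr}(u|V_\lambda)/d_\lambda$ is linear in $u$. Polarizing gives $(u,u')=(u_s,u'_s)$. So nilpotent elements of $H$ lie in $R$, and $\mathfrak h$ is the image of $T$. This proves the first assertion. Also $x^3\in R$ by (2).

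Suppose $(\alpha,\alpha)=0$. Take $x\in L_\alpha$ and $y\in L_{-\alpha}$ with $(x,y)=1$, and put $u=x+y$. By Lemma 2.1 and (F4), each generalized eigenspace $U$ of $u$ is stable under $T$, $x$ and $y$. Since $u=[t,x-y]$ when $\alpha(t)=1$, we have $\operatorname{tr}(u|U)=0$. As $u$ has a single eigenvalue on $U$, also $\operatorname{tr}(u^2|U)=0$. This contradicts $(u,u)=2$.

Now let $p=2$. We claim that every trace form on a nilpotent Lie algebra $N$ satisfies
$$([N,N],N)=0.\tag{4}$$
We may assume the module is irreducible. By (F4), its dimension $m$ is a power of 2 and each element has a single eigenvalue. The case $m=1$ is clear. If $m=2$, then $N$ acts through $\mathfrak{sl}_2$, whose derived algebra consists of scalars and is orthogonal to $\mathfrak{sl}_2$. If $4\mid m$, the first two elementary symmetric functions of the eigenvalues vanish on $N$. The second has polar form $\operatorname{tr}u\operatorname{tr}v-\operatorname{tr}uv$, so the trace form is zero. This proves (4).

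Choose $x\in L_\alpha$ with $q(x)\ne0$. Since $[x^2,x]=0$, we have $0=\alpha(x^2)=q(x)(\alpha,\alpha)$. So $(\alpha,\alpha)=0$. Now apply (4) to $N_\Gamma$ for three choices of $\Gamma$.

* For $\Gamma=0$, it shows that $\mathfrak h$ is abelian.
* For $\Gamma=\mathbb F_2\alpha$, it shows that $u-u_s$ kills $\mathfrak g_\alpha$ for every $u\in H$. So $u$ acts as $\alpha(u)$.
* For $\Gamma=\langle\alpha,\beta\rangle$ with $\alpha\ne\beta$ orthogonal, it shows that $[\mathfrak g_\alpha,\mathfrak g_\beta]=0$.

Finally, for any $x\in L_\alpha$, the element $x^2$ acts on $\mathfrak g_\beta$ as $\beta(x^2)=q(x)(\alpha,\beta)$. ∎

Call two distinct roots *adjacent* if they are not orthogonal. For a connected component $\Psi$ of this graph, put
$$K_\Psi=\sum_{\alpha\in\Psi}(\mathfrak g_\alpha+kt_\alpha)\subseteq\mathfrak g.$$
By Lemma 2.2, the $K_\Psi$ are mutually orthogonal commuting ideals with sum $[\mathfrak g,\mathfrak g]$. (For $p=3$, note that a root $\alpha+\beta$ is non-orthogonal to at least one of $\alpha,\beta$, and to both if $(\alpha,\beta)=0$.)

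If $\Psi=\{\alpha\}$, then $p=2$ and $[K_\Psi,K_\Psi]=kt_\alpha$ is central in $\mathfrak g$.

If $|\Psi|>1$, then $K_\Psi$ is perfect. An ideal of $\mathfrak g$ meeting some $\mathfrak g_\alpha$ with $\alpha\in\Psi$ contains $t_\alpha$. It then contains the adjacent root spaces, and so all of $K_\Psi$. An ideal meeting no root space lies in $\mathfrak h$ and is central. Hence the nonabelian chief factors of $\mathfrak g$ are, up to isomorphism, the algebras
$$S_\Psi=K_\Psi/(K_\Psi\cap Z(\mathfrak g)),\qquad|\Psi|>1.\tag{5}$$

## 3. Characteristic three

Let $p=3$, fix a component $\Psi$, and put $h_\alpha=2t_\alpha/(\alpha,\alpha)$.

**Lemma 3.1.** *If $\dim\mathfrak g_\alpha>1$ for some $\alpha\in\Psi$, then $\Psi=\{\pm\alpha\}$ and $K_\Psi\cong\mathfrak{psl}_3$.*

*Proof.* Rescale the pairing as $\langle x,y\rangle=(\alpha,\alpha)(x,y)$. For $x,x'\in\mathfrak g_\alpha$ and $y\in\mathfrak g_{-\alpha}$, the Jacobi identity gives
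$$[[x,x'],y]=\langle x,y\rangle x'-\langle x',y\rangle x.$$
So the bracket $\bigwedge^2\mathfrak g_\alpha\to\mathfrak g_{-\alpha}$ is injective, and $\dim\mathfrak g_\alpha\le3$. The alternating form $\langle[x,x'],x''\rangle$ is nonzero, so the dimension is 3.

Choose a basis with $\langle[x_1,x_2],x_3\rangle=1$, and let $y_1,y_2,y_3$ be the dual basis. Then $[x_1,x_2]=y_3$ and $[y_3,y_1]=x_2$, and likewise cyclically. This determines the multiplication table of $P_\alpha=\mathfrak g_{-\alpha}+kt_\alpha+\mathfrak g_\alpha$. The same situation occurs for $L=\mathfrak{sl}_3\subset\mathfrak{gl}_3$, where $E_{12},E_{23},E_{31}$ have equal weights. Hence $P_\alpha\cong\mathfrak{psl}_3$.

Suppose a root $\delta\ne\pm\alpha$ is adjacent to $\alpha$. Then $U=\bigoplus_i\mathfrak g_{\delta+i\alpha}$ is a $P_\alpha$-module of dimension at most 9. It is restricted by Lemma 2.2(a), and $t_\alpha$ has a nonzero eigenvalue on it. By (F5) we obtain:

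$(*)$ The module $U$ has one adjoint composition factor, and the others are trivial. All three elements of $\delta+\mathbb F_3\alpha$ are roots. The two that are not orthogonal to $\alpha$ have three-dimensional root spaces.

Let $\beta$ be the element of this coset orthogonal to $\alpha$. Apply $(*)$ with $(\alpha+\beta,\alpha)$ in place of $(\alpha,\delta)$. This gives $\dim\mathfrak g_{\pm\beta}=3$, so $\dim U=9$. Thus $U$ has one adjoint factor and two trivial factors.

In a composition series of $U$, the first or the last factor is trivial. So either $U$ or its dual $\bigoplus_i\mathfrak g_{-\beta+i\alpha}$ has a trivial submodule. Hence some nonzero $z\in\mathfrak g_{\pm\beta}$ commutes with $\mathfrak g_\alpha$.

But by $(*)$, the $P_\beta$-module $\bigoplus_i\mathfrak g_{\alpha+i\beta}$ has an adjoint factor. The zero weight space of that factor is a subquotient of $\mathfrak g_\alpha$, and $z$ does not kill it, since $[z,t_\beta]\ne0$. This is a contradiction. ∎

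For the rest of the section, all root spaces in $\Psi$ are one-dimensional.

**Proposition 3.2.** *The algebra $K_\Psi$ is a central quotient of the Lie algebra $\mathfrak c$ of a simply connected almost simple group not of type $G_2$. The root spaces of $\mathfrak c$ correspond bijectively to the $\mathfrak g_\alpha$ with $\alpha\in\Psi$, and the coroots map to the $h_\alpha$.*

*Proof.* Put $\mathfrak m=\mathfrak h+K_\Psi$ and $c(x,y,z)=([x,y],z)$. The bilinear form is nondegenerate on $\mathfrak m$, and $c$ is alternating and invariant.

*Step 1: root strings.* For $\alpha\in\Psi$ choose $e\in\mathfrak g_\alpha$ and $f\in\mathfrak g_{-\alpha}$ with $[e,f]=h_\alpha$. We also write $e,f$ for their adjoint actions, so $e^3=f^3=0$. Let $S^0,S^1,S^2$ denote the symmetric powers of the natural $\mathfrak{sl}_2$-module.

For $\beta\in\Psi\setminus\{\pm\alpha\}$, decompose the string $U=\bigoplus_i\mathfrak g_{\beta+i\alpha}$ into $h_\alpha$-eigenspaces $U_0,U_1,U_2$. Then $e$ maps $U_1\to U_0\to U_2\to U_1$, and $f$ goes the opposite way. Since $h_\alpha$ has trace zero, $\dim U_1=\dim U_2$. If $\dim U\le2$, it follows that $U$ is $S^0$ or $S^1$.

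Suppose $\dim U=3$. Then all eight nonzero vectors of the plane $\langle\alpha,\beta\rangle$ are roots, so the plane is anisotropic. The two values of the norm divide these roots into classes
$$A=\{\pm a,\pm a'\},\qquad B=\{\pm a\pm a'\},\qquad (a,a')=0,$$
which play symmetric roles. There are eight triples of distinct roots in the plane with sum zero: four of shape $AAB$ and four of shape $ABB$. Call a triple *live* if $c$ is nonzero on its root spaces. Equivalently, any two of these spaces have nonzero bracket.

If $\alpha\in A$, the four maps into and out of $U_0$ correspond to the four $AAB$ triples. The two maps between $U_1$ and $U_2$ correspond to a pair of opposite $ABB$ triples. There are two cases.

* Suppose $ef=fe$ is nonzero on $U_0$. Then all $AAB$ triples are live. The relations $e^3=f^3=0$, for both $a$ and $a'$, show that no $ABB$ triple is live.
* Suppose $ef=0$ on $U_0$. Then $fe=0$ on $U_1$, so $ef=1$ on $U_1$. Thus two opposite $ABB$ triples are live. A root of $B$ occurring in them falls under the first case, with $A$ and $B$ exchanged.

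So we may name the classes so that exactly the $AAB$ triples are live. Then $U\cong S^2$ if $\alpha\in A$, and $U\cong S^0\oplus S^1$ if $\alpha\in B$.

In all cases, let $n(\beta,\alpha)\in\{0,\pm1,\pm2\}$ be the usual integer weight of $\mathfrak g_\beta$ in its summand $S^j$. Put $n(\pm\alpha,\alpha)=\pm2$. Then $n(\beta,\alpha)\equiv\beta(h_\alpha)\pmod 3$, and $n(-\beta,\alpha)=-n(\beta,\alpha)$ by duality. Our analysis also shows that
$$n(\beta,\alpha)=n(\alpha,\beta)=2\ \Longrightarrow\ \alpha=\beta.\tag{6}$$

*Step 2: integer gradings.* Fix $\alpha$. Give $\mathfrak h$ degree 0 and $\mathfrak g_\beta$ degree $n(\beta,\alpha)$. We claim that this is a Lie algebra grading of $\mathfrak m$. It suffices to show that $c(x,y,z)=0$ for homogeneous $x,y,z$ whose degrees $m_1\ge m_2\ge m_3$ have nonzero sum.

By $h_\alpha$-invariance we may assume that the sum is divisible by 3. By the symmetry between $e$ and $f$ we may assume that it is at least 3.

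If the degrees are $(1,1,1)$, then $x=ex'$ and $ey=ez=0$, so $c(x,y,z)=0$. Otherwise $m_1=2$, $m_2\ge1$ and $m_3\ge-1$. Then $x=e^2x'$, $ey=0$ and $e^2z=0$, so
$$c(x,y,z)=c(x',y,e^2z)=0.$$

*Step 3: a real root system.* By Step 2, $\mathfrak m$ is graded by $\mathbb Z^\Psi$, with $\mathfrak g_\beta$ in degree $\tilde\beta=(n(\beta,\alpha))_{\alpha\in\Psi}$. These degrees are nonzero, and they are distinct by (6).

Applying $e$ or $f$ exactly $|n(\beta,\alpha)|$ times carries $\mathfrak g_\beta$ onto a root space of degree $\tilde\beta-n(\beta,\alpha)\tilde\alpha$. So the $\tilde\beta$ form a root system in their real span, with the coordinate functions as coroots. It is irreducible because $\Psi$ is connected. It is reduced and not of type $G_2$ because its Cartan integers have absolute value at most 2.

*Step 4: identification.* Let $\mathfrak c$ be the Lie algebra of the corresponding simply connected group. It is generated by its Chevalley generators $E_i,F_i$, since the structure constants $\pm1,\pm2$ are nonzero in $k$. Likewise $K_\Psi$ is generated by the $e_i,f_i$ attached to the simple roots. This follows by induction on height, because $\mathfrak g_\beta=ef\,\mathfrak g_\beta$ whenever $n(\beta,\alpha)>0$.

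Let $\mathfrak d\subseteq\mathfrak c\oplus K_\Psi$ be generated by the pairs $(E_i,e_i)$ and $(F_i,f_i)$. It is graded by the root lattice and projects onto both summands. By the usual triangular decomposition, its degree zero part is spanned by the pairs $([E_i,F_i],h_{\alpha_i})$.

The $[E_i,F_i]$ are linearly independent. So $\mathfrak d\cap K_\Psi$ is a graded ideal of $K_\Psi$ with no degree zero part, and it vanishes by (3). Thus $\mathfrak d$ is the graph of a graded surjection $\mathfrak c\to K_\Psi$. Its kernel lies in degree zero and is therefore central. ∎

**Proposition 3.3.** *The type in Proposition 3.2 is $A$, $B$, $C$ or $D$.*

*Proof.* Otherwise some of the simple roots $\alpha_i$ form a diagram of type $F_4$ or $E_6$. Let $P$ and $W$ be the weight lattice and Weyl group of that diagram.

Lift $e_i,f_i$ to $L_{\pm\alpha_i}$ and put $u_i=\pi([e_i,f_i]_s)\in T_0$. This element maps to $h_{\alpha_i}$ in $\mathfrak g$. The commutator $[e_i,f_i]$ has trace zero on $\bigoplus_jV_{\lambda+j\alpha_i}$. Applying $\pi$ gives
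$$\sum_{\nu\in\lambda+\mathbb F_3\alpha_i}d_\nu\,\nu(u_i)=0\quad\text{in }\mathbb F_3.$$
The three values $\nu(u_i)$ are $0,1,-1$. Hence $d_\lambda\bmod3$ is invariant under $\lambda\mapsto\lambda-\lambda(u_i)\alpha_i$.

Define $\varphi:\Lambda\to P/3P$ by $\langle\varphi\lambda,\alpha_i^\vee\rangle=\lambda(u_i)$. It intertwines these maps with the simple reflections. So
$$D(\mu)=\sum_{\varphi\lambda=\mu}d_\lambda\in\mathbb F_3$$
is a $W$-invariant function on $P/3P$. By (1), the sum
$$\Sigma(\beta)=\sum_{\mu\in P/3P}D(\mu)\langle\mu,\beta^\vee\rangle^2$$
equals $(h_\beta,h_\beta)\neq0$ for simple $\beta$. By $W$-invariance it is nonzero for every root $\beta$.

In the extended Dynkin diagram of the coroot system, let $\delta^\vee$ be the node with mark 3. Deleting it leaves $r$ diagrams $\{\beta_j^\vee,\gamma_j^\vee\}$ of type $A_2$, with $r=2$ for $F_4$ and $r=3$ for $E_6$. Their marks are congruent to $(1,2)$ modulo 3, so
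$$\sum_j\langle\mu,\beta_j^\vee-\gamma_j^\vee\rangle=0\qquad(\mu\in P/3P).\tag{7}$$
Take $\beta_1^\vee$ to be the extending node. Then $\langle\beta_1,\delta^\vee\rangle=0$ and $\langle\gamma_1,\delta^\vee\rangle=-1$. The elements $w_j=s_{\beta_j}s_{\gamma_j}$ commute, have order 3, and satisfy $w_j\beta_j^\vee=\gamma_j^\vee$.

The summand in $\Sigma(\beta_1)$ is invariant under the 3-group $\langle w_2,\dots,w_r\rangle$, so we may restrict the sum to the fixed points of this group. These satisfy $\langle\mu,\beta_j^\vee\rangle=\langle\mu,\gamma_j^\vee\rangle$ for $j\ge2$, and then also for $j=1$ by (7). On this set the summand is therefore $w_1$-invariant, and we may restrict further to the fixed points of $w_1$.

For such a point put $a=\langle\mu,\beta_1^\vee\rangle$. Then $0=\mu-w_1\mu=a(\gamma_1+2\beta_1)$, and pairing with $\delta^\vee$ gives $a=0$. Hence $\Sigma(\beta_1)=0$, a contradiction. ∎

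## 4. Characteristic two

Let $p=2$, and let $\alpha,\beta$ be adjacent roots. By Lemma 2.2(b), $q$ descends to $\mathfrak g_\alpha$, and $\operatorname{ad}x:\mathfrak g_\beta\to\mathfrak g_{\alpha+\beta}$ is bijective when $q(x)\ne0$. So $\alpha+\beta$ is a root, and by symmetry the three root spaces have equal dimension. Thus this dimension is constant on each component. It is even, because the polar form of $q$ is alternating.

For $x\in\mathfrak g_\alpha$, $y\in\mathfrak g_\beta$ and $z=[x,y]$, we have $[z,x]=q(x)y$ and $[z,y]=q(y)x$. Comparing with $[z,[z,x]]=q(z)x$ gives
$$q([x,y])=q(x)q(y).\tag{8}$$

Call $h\in T$ a *lift* of a root $\alpha$ if $(h,t)=\alpha(t)$ for all $t\in T$, and $d_\lambda=d_{\lambda+\alpha}$ for all $\lambda\in\Lambda$ with $\lambda(h)\ne0$.

**Lemma 4.1.**

*(a) Every root has a lift in $T_0$. If $h,h'\in T_0$ lift adjacent roots $\alpha,\beta$, then $h+h'$ lifts $\alpha+\beta$.*

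*(b) Lifts $h_1,\dots,h_r$ of distinct, pairwise orthogonal roots $\alpha_1,\dots,\alpha_r$ are linearly independent.*

*(c) If $[L,L]\cap R=0$, then for such roots the $t_{\alpha_i}$ are linearly independent in $\mathfrak g$.*

*Proof.* (a) For $x\in L_\alpha$, the operator $x^2$ has the single eigenvalue $\lambda((x^2)_s)$ on $V_\lambda\oplus V_{\lambda+\alpha}$. Hence
$$\lambda((x^2)_s)\ne0\ \Longrightarrow\ d_\lambda=d_{\lambda+\alpha}.\tag{9}$$
If $q(x)=1$, then (2) and (9) show that $(x^2)_s$ is a lift. So is its image under $\pi$.

For the second claim, the maps $\sigma\lambda=\lambda+\lambda(h)\alpha$ and $\sigma'\lambda=\lambda+\lambda(h')\beta$ preserve $d$. So does $\sigma\sigma'\sigma$, which sends $\lambda$ to $\lambda+\lambda(h+h')(\alpha+\beta)$.

(b) The function $d_\lambda\lambda(h_1)$ is constant on cosets of $\mathbb F_2\alpha_1$. Apply (1) to $(h_1,t)$ with $\alpha_1(t)=1$. This gives
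$$\sum_{\lambda\in\Lambda/\mathbb F_2\alpha_1}d_\lambda\lambda(h_1)=1.$$
For $j\geq2$, let $\sigma_j$ add $\alpha_j$ to $\lambda$ if $\lambda(h_j)\ne0$, and fix $\lambda$ otherwise. Since all $\alpha_i(h_j)$ vanish, these are commuting involutions of $\Lambda/\mathbb F_2\alpha_1$ that preserve the summand. So the sum over their common fixed points is also 1.

As $\alpha_j\ne\alpha_1$, a fixed point satisfies $\lambda(h_j)=0$ for all $j\ge2$. Some fixed point has $\lambda(h_1)\ne0$. Thus $h_1$ is not in the span of the others, and the same holds for each $h_i$.

(c) Here $[H,H]\subseteq[L,L]\cap R=0$, so $u\mapsto u_s$ is linear on $H$. Choose $x_i,y_i\in L_{\alpha_i}$ with $(x_i,y_i)=1$. Since $[x_i,y_i]=(x_i+y_i)^2+x_i^2+y_i^2$, (9) shows that $[x_i,y_i]_s$ lifts $\alpha_i$. By (b), the $[x_i,y_i]$ are independent. Finally, $[L,L]$ injects into $\mathfrak g$, where $[x_i,y_i]=t_{\alpha_i}$. ∎

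The combinatorial part of the next lemma is of a kind familiar from the theory of transvection groups [Ha].

**Lemma 4.2.** *Each component consists of distinct roots $\alpha_{ij}=\alpha_{ji}$, indexed by the two-element subsets of some set $\{0,\dots,n\}$, with*
$$\alpha_{ij}+\alpha_{jl}=\alpha_{il},\qquad(\alpha_{ij},\alpha_{lm})=|\{i,j\}\cap\{l,m\}|\bmod2.$$

*Proof.* First, no root $\beta$ is adjacent to three distinct, pairwise orthogonal roots $\gamma_1,\gamma_2,\gamma_3$. Otherwise choose lifts $h,h_1,h_2,h_3\in T_0$ of these four roots. Starting from $\beta$, add $\gamma_1,\gamma_2,\gamma_3,\beta$ in turn. Each step adds two adjacent roots. So $\gamma_0=\gamma_1+\gamma_2+\gamma_3$ is a root with lift $h_1+h_2+h_3$. The roots $\gamma_0,\dots,\gamma_3$ are distinct and pairwise orthogonal, which contradicts Lemma 4.1(b).

Take a longest induced path $\alpha_1,\dots,\alpha_n$ in the component, and put $\alpha_{ij}=\alpha_{i+1}+\dots+\alpha_j$ for $i<j$. These are roots satisfying the displayed formulas. The transvection $\gamma\mapsto\gamma+(\gamma,\alpha_{ij})\alpha_{ij}$ acts on them as the transposition $(ij)$. They are therefore distinct, because $\alpha_1\ne\alpha_2$ and $\alpha_1\ne\alpha_3$.

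If the component is larger, some further root $\beta$ is adjacent to one of them. Then $(\beta,\alpha_{ij})=f(i)+f(j)$ for a nonconstant function $f:\{0,\dots,n\}\to\mathbb F_2$.

If $f$ takes one of its values only once, renumber so that it does so at $n$. Then $\alpha_{01},\dots,\alpha_{n-1,n},\beta$ is a longer induced path, which is impossible. Otherwise choose distinct $a,a',b,b'$ with $f(a)=f(a')\ne f(b)=f(b')$. Then $\alpha_{ab}$ is adjacent to the pairwise orthogonal roots $\alpha_{aa'},\alpha_{bb'},\beta$, which is also impossible. ∎

**Proposition 4.3.** *Suppose the root spaces of a component $\Psi$ are two-dimensional. Then $K_\Psi$ is a central quotient of $\mathfrak{sl}_{n+1}$, and $E_{ij},E_{ji}$ map to a basis of $\mathfrak g_{\alpha_{ij}}$.*

*Proof.* For $n=1$ this follows from (3). Let $n\ge2$. Each root space has exactly two *singular* lines, on which $q$ vanishes.

Let $\alpha,\beta$ be adjacent, and let $0\ne x\in\mathfrak g_\alpha$ be singular. By (8), $[x,\mathfrak g_\beta]$ is totally singular, so $\operatorname{ad}x$ has a nonzero kernel on $\mathfrak g_\beta$. This kernel contains no nonsingular vector $y$, since $\operatorname{ad}y$ would be injective on $\mathfrak g_\alpha$. So the kernel is a singular line. By symmetry, commutation matches the singular lines of $\mathfrak g_\alpha$ bijectively with those of $\mathfrak g_\beta$.

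Choose singular $x_i,y_i\in\mathfrak g_{\alpha_{0i}}$ with $(x_i,y_i)=1$ and $[x_1,x_i]=0$. For $i\ge2$,
$$x_i=[t_{\alpha_{01}},x_i]=[x_1,[y_1,x_i]].$$
For $j\ne1,i$, the vector $x_j$ commutes with $x_1$. It also commutes with $[y_1,x_i]\in\mathfrak g_{\alpha_{1i}}$, by Lemma 2.2(b). So all the $x_i$ commute, and by the matching so do all the $y_i$.

Next,
$$[[x_i,y_j],x_l]=\delta_{ij}x_l+\delta_{jl}x_i,\qquad[[x_i,y_j],y_l]=\delta_{ij}y_l+\delta_{il}y_j.$$
By symmetry it suffices to check the first formula. For $i=j$ it is the action of $t_{\alpha_{0i}}$. For $i\ne j$, use the Jacobi identity if $l=j$, use $q(x_i)=0$ if $l=i$, and use Lemma 2.2(b) otherwise.

The matrices $E_{0i},E_{i0}$ satisfy the same relations, and these relations determine all brackets in the basis $E_{0i},E_{i0},[E_{0i},E_{j0}]$ of $\mathfrak{sl}_{n+1}$. So $E_{0i}\mapsto x_i$, $E_{i0}\mapsto y_i$ defines a homomorphism. The images of $E_{ij}$ and $E_{ji}$ have bracket $t_{\alpha_{ij}}\neq0$, so they form a basis of $\mathfrak g_{\alpha_{ij}}$. The kernel is an ideal of diagonal matrices, and hence is central. ∎

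**Proposition 4.4.**

*(a) If $[L,L]\cap R=0$, then all root spaces are two-dimensional.*

*(b) Suppose $T\cap R$ consists of scalar operators and $|\Psi|>1$. Then either the root spaces of $\Psi$ are two-dimensional, or $K_\Psi\cong\mathfrak{psl}_4$.*

*Proof.* Fix a root $\alpha$, and recall that $q=\sum q_\lambda$ on $L_\alpha$. We first show that the polar form $b_\lambda(x,y)=\operatorname{tr}([x,y]|V_\lambda)$ of $q_\lambda$ has rank at most 2.

If $q_\lambda\ne0$, then $d_\lambda$ is odd, and $d_{\lambda+\alpha}=d_\lambda$ by (9). So $U=V_\lambda\oplus V_{\lambda+\alpha}$ has dimension $2\bmod4$, and $b_\lambda(x,y)$ is the unique eigenvalue of $[x,y]$ on $U$. By (F4), $U$ has a composition factor of dimension 1 or 2 under the nilpotent algebra $N_{\mathbb F_2\alpha}$. In the first case $b_\lambda=0$. In the second, $b_\lambda$ is pulled back from the commutator form on the two-dimensional space $\mathfrak{sl}_2/k1$. This proves the bound.

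(a) Here $[x,y]=(x,y)h$ holds in $L$ for a fixed $h\in H$. So each $b_\lambda$ is a multiple of the trace form on $L_\alpha$, whose rank is $\dim\mathfrak g_\alpha$. Some $b_\lambda$ is nonzero, so this rank is 2.

(b) By (2), $(x^2)_s=q(x)t_\alpha+\zeta(x)1$ for a scalar function $\zeta$ on $L_\alpha$. So every nonzero $q_\lambda$ equals $\zeta$ or $\zeta+q$. Suppose $\dim\mathfrak g_\alpha>2$. Then both $\zeta$ and $\zeta+q$ occur as nonzero forms $q_\lambda$. Their sum is $q$, so $\dim\mathfrak g_\alpha=4$.

Choose $x$ at which neither form vanishes. Then $x$ is invertible on $V$, so $d_\lambda=d_{\lambda+\alpha}$ for all $\lambda$. The form (1) therefore has the shape
$$\alpha\otimes\nu+\nu\otimes\alpha+a\,\alpha\otimes\alpha,$$
and has rank at most 2. Hence $\Psi=\{\alpha,\beta,\alpha+\beta\}$ for some $\beta$.

Choose $x_0\in\mathfrak g_\alpha$ and $y_0\in\mathfrak g_\beta$ with $q(x_0)=q(y_0)=1$. Identify $\mathfrak g_\alpha$ and $\mathfrak g_\beta$ with $\mathfrak g_{\alpha+\beta}$ through $\operatorname{ad}y_0$ and $\operatorname{ad}x_0$. By (8), the bracket $\mathfrak g_\alpha\times\mathfrak g_\beta\to\mathfrak g_{\alpha+\beta}$ becomes the product of a four-dimensional unital composition algebra. Over $k$ the only such algebra is $M_2(k)$ with the determinant [SV, Chapter 1].

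The remaining brackets are determined by Lemma 2.2 and invariance of the form. So $K_\Psi$ is unique up to isomorphism. The same configuration occurs for $L=\mathfrak{sl}_4\subset\mathfrak{gl}_4$, so $K_\Psi\cong\mathfrak{psl}_4$. ∎

## 5. Proof of Theorem 2

Let $S$ be a nonabelian chief factor of some $L/L^\perp$. Among all pairs $(L,V)$ that yield a chief factor isomorphic to $S$, consider those with $\dim V$ minimal. We may take $L\subseteq\mathfrak{gl}(V)$.

For each such pair, $V$ is irreducible. Otherwise let $R'$ and $R''$ be the radicals for a proper nonzero submodule and its quotient. Then $R'\cap R''\subseteq L^\perp$. By the Jordan–Hölder theorem, $S$ is a chief factor of $L/R'$ or of $L/R''$, contradicting minimality.

By (F2), and because $L\cap\hat L^\perp\subseteq L^\perp$, we may replace $L$ by its $p$-envelope. Choose $T$, and let $C$ be the centralizer of $T\cap R$ in $L$. Then
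$$L=C+[T\cap R,L]=C+R,$$
so $C^\perp=C\cap R$ and $C/C^\perp\cong L/R$. The algebra $C$ is closed under $p$-th powers and has $T$ as a maximal torus. Replace $L$ by $C$. The module $V$ is still irreducible, by minimality, so $T\cap R$ consists of scalars.

Now $S\cong S_\Psi$ for a component $\Psi$, by (5). It lies in $\mathcal S_p^+$ by Section 3 if $p=3$, and by Propositions 4.3 and 4.4(b) if $p=2$.

Next let $L$ be perfect, and form $\mathfrak g$ from the $p$-envelope of its image. By (F2), $L$ maps onto $[\mathfrak g,\mathfrak g]=\sum K_\Psi$, which is orthogonal to $Z(\mathfrak g)$. So $L/L^\perp$ is a sum of commuting ideals, each abelian or isomorphic to some $S_\Psi$. By the first part, the $S_\Psi$ lie in $\mathcal S_p^+$. Being perfect, $L/L^\perp$ is their direct sum.

Conversely, $\mathfrak{psl}_n$ arises from the natural representation of $\mathfrak{sl}_n$, and the members of $\mathcal S_p$ arise by [G, Theorem A]. Now take direct sums. ∎

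## 6. Proof of Theorem 1

**Lemma 6.1.** *Let $p$ divide $n_1,\dots,n_r$. Let $V$ be a module for $\bigoplus_i\mathfrak{sl}_{n_i}$ whose trace form is nonzero on each summand. Assume that $p=3$, or that $V$ is a rational $\prod_i\mathrm{SL}_{n_i}$-module. Then the identity matrices $z_i\in\mathfrak{sl}_{n_i}$ act by linearly independent operators.*

*Proof.* Suppose $\sum a_iz_i$ acts as zero, with $a_1\neq0$. Some composition factor $U_1\otimes\dots\otimes U_r$ has nonzero trace form on $\mathfrak{sl}_{n_1}$. That form is $\prod_{j>1}\dim U_j$ times the form of $U_1$, so $p\nmid\dim U_j$ for $j>1$.

For $j>1$, the element $z_j$ is a sum of commutators and acts on $U_j$ as a scalar, so it acts as zero. Hence $z_1$ kills $U=U_1$. Write $n=n_1$. We show that $U$ has zero trace form, which is a contradiction.

Suppose first that $U$ is rational. Being irreducible, it extends to $\mathrm{GL}_n$. Invariance under permutation matrices gives
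$$0=(1,E_{11})=(E_{11},E_{11})+(n-1)(E_{22},E_{11})=(E_{11}-E_{22},E_{11})=(E_{12},E_{21}).$$
By invariance under the diagonal torus, all $E_{ij}$ with $i\ne j$ then lie in the radical. They generate $\mathfrak{sl}_n$, so the form vanishes there.

By (F5), it remains to treat $p=3$ when $U$ has nonzero $p$-character. The conjugates of $e=E_{13}$ span $\mathfrak{sl}_n$. After conjugating, we may assume that $e^3$ acts as a scalar $c^3\ne0$.

Put $h=E_{11}-E_{33}$. As $h^3-h$ acts as a scalar, $h$ is diagonalizable with eigenvalues in a coset $a+\mathbb F_3$. The operator $e$ permutes the three eigenspaces cyclically. They have a common dimension $m$, and $\dim\ker(e-c)=m$.

This kernel is stable under $E_{12}$ and $E_{23}$, whose commutator acts on it as $c\ne0$. Taking traces gives $3\mid m$, so $(h,h)=m\sum_i(a+i)^2=0$.

The form factors through the simple algebra $\mathfrak{psl}_n$. It is therefore a multiple of the natural trace form, which takes the value 2 on $(h,h)$. So it is zero. ∎

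*Proof of Theorem 1.* Each listed algebra has a nondegenerate trace form: use a nonzero character, the natural representation of $\mathfrak{gl}_n$, or [G, Theorem A]. So their direct sums have one too.

For $p>3$, necessity follows from [BZ] and [G, Theorem B]. Indeed, a summand $E_8$ with $p=5$ would be orthogonal to the other summands, and so would carry a nonzero trace form.

Let $p\le3$, and let $L_1$ have a nondegenerate trace form. The representation is faithful, so we may regard $L_1$ as a subalgebra of $\mathfrak{gl}(V)$. Let $L$ be its $p$-envelope.

The ideal $L_1$ is nondegenerate, so $L=L_1\oplus C$, where $C$ is its orthogonal complement. The ideal $C$ centralizes $L_1$ and hence is central in $L$. Also $R\subseteq C$, so $[L,L]\cap R=0$. We identify $L_1$ with its image in $\mathfrak g=L_1\oplus C/R$. It contains every $K_\Psi$.

By Section 3 for $p=3$, and by Propositions 4.3 and 4.4(a) for $p=2$, each $K_\Psi$ either lies in $\mathcal S_p$ or is a central quotient of some $\mathfrak{sl}_n$ with $p\mid n$. Those of the first kind are simple with nonzero form, so they split off as orthogonal direct summands. Let $L_2$ be their orthogonal complement in $L_1$. Then $L_2$ is the sum of the nondegenerate subspace $\mathfrak h_2=\mathfrak h\cap L_2$ and the remaining root spaces. The remaining components give a homomorphism
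$$\phi:\bigoplus_i\mathfrak{sl}_{n_i}\to L_2,\qquad p\mid n_i.$$

The elements $\phi(z_i)$ are linearly independent. For $p=3$ this is Lemma 6.1, which in particular excludes the components of Lemma 3.1. For $p=2$, each $\phi(z_i)$ has the form $t_{\alpha_{01}}+t_{\alpha_{23}}+\cdots$. The roots occurring in all these sums are distinct and pairwise orthogonal, so Lemma 4.1(c) applies.

The off-diagonal matrix units map to a basis of the sum of the remaining root spaces. So $\ker\phi$ is an ideal of diagonal matrices, and lies in the span of the $z_i$. Hence $\phi$ is injective.

The simple coroots of all the $\mathfrak{sl}_{n_i}$ therefore have independent images in $\mathfrak h_2$. By (3) and nondegeneracy, the simple roots are independent functions on $\mathfrak h_2$. Choose $\epsilon_i\in\mathfrak h_2$ on which the first simple root of $\mathfrak{sl}_{n_i}$ is 1 and all other simple roots, of all summands, vanish.

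Sending $E_{11}\in\mathfrak{gl}_{n_i}$ to $\epsilon_i$ extends $\phi$ to $\bigoplus_i\mathfrak{gl}_{n_i}$. The kernel of the extension meets the derived algebra trivially, so it is central. The centre lies in the derived algebra, so the kernel is zero.

Finally, the simple roots take arbitrary values on diagonal matrices. So every element of $\mathfrak h_2$ differs from an element of the image by a central element of $L_2$. Thus $L_2$ is the direct sum of $\bigoplus_i\mathfrak{gl}_{n_i}$ and an abelian algebra. ∎

## 7. Proof of Theorem 3

Here $p$ is arbitrary. For a reductive group $G$, write $(X,\Phi,Y,\Phi^\vee)$ for the root datum, $\mathfrak t=Y\otimes k$, and $h_\alpha=[e_\alpha,e_{-\alpha}]=\alpha^\vee\otimes1$. The torsion conditions in the definition of "pretty good" say that the simple roots, and also the simple coroots, are linearly independent modulo $p$.

The trace form of a rational representation is $G$-invariant. So it is nondegenerate exactly when it is nondegenerate on $\mathfrak t$ and all $(e_\alpha,e_{-\alpha})$ are nonzero. Moreover,
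$$(h_\alpha,t)=(e_\alpha,e_{-\alpha})\,d\alpha(t)\qquad(t\in\mathfrak t).\tag{10}$$

**Necessity.** The Lie algebra of the unipotent radical kills every composition factor, so it lies in the radical of the form. Thus $G$ is reductive.

Let $G_i$ be the simply connected covers of the almost simple factors of $G$. Each has a nonzero trace form. By [G, Theorem A(2)], $p$ is not a torsion prime of $G_i$. The only bad primes this leaves are $p=2$ in type $C_n$ and $p=3$ in type $G_2$. By [G, Definition 3.1 and Proposition 4.1], the value of $(e_\alpha,e_{-\alpha})$ for a short root is the value for a long root times the ratio of the squared lengths. It vanishes in these two cases. So $p$ is good.

A linear relation among the simple coroots gives a central element of $\bigoplus_i\operatorname{Lie}(G_i)$ that acts as zero. By (F6), the centre is spanned by the identity matrices of the summands $\mathfrak{sl}_n$ with $p\mid n$. Lemma 6.1 shows that the relation is trivial. By (10) and nondegeneracy, the simple roots are independent as well.

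**Sufficiency.** Every $h_\alpha$ is nonzero, being conjugate to a simple coroot. By (10), it suffices to find a trace form that is nondegenerate on $Y/pY$.

Suppose first that $Y/\mathbb Z\Phi^\vee$ is torsion-free. For each irreducible component $\Phi_i$, define a subspace $\mathfrak t_i\subseteq Y/pY$ and an irreducible $G_i$-module $U_i$ as follows.

* If $p$ is very good for $\Phi_i$, let $\mathfrak t_i$ be the span of its coroots. Choose $U_i$ with nonzero, hence nondegenerate, trace form, using [G, Theorem A].
* Otherwise $G_i=\mathrm{SL}_n$ with $p\mid n$, and we let $U_i$ be the natural module. Choose $\epsilon_i\in Y/pY$ on which the first simple root of $\Phi_i$ is 1 and all other simple roots of $\Phi$ vanish. Let $\mathfrak t_i$ be spanned by $\epsilon_i$ and the coroots of $\Phi_i$. Identify it with the diagonal matrices in $\mathfrak{gl}_n(\mathbb F_p)$ by $\epsilon_i\mapsto E_{11}$.

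An element of $\mathfrak t_i$ killed by $\Phi_i$ lies in the span of the coroots. Since the simple coroots are independent, the sum of the $\mathfrak t_i$ is direct. The simple roots take arbitrary values on this sum. So $Y/pY=\mathfrak z\oplus\bigoplus_i\mathfrak t_i$ for some subspace $\mathfrak z$ killed by all roots.

Since $\mathbb Z\Phi^\vee$ is a direct summand of $Y$, we can choose $\lambda_i\in X$ with the following properties. It agrees with the highest weight of $U_i$ on $\Phi_i^\vee$ and vanishes on the other coroots. Modulo $p$, it vanishes on $\mathfrak z$ and satisfies $\lambda_i(\epsilon_j)=\delta_{ij}$ whenever $\epsilon_j$ is defined.

The weights of the irreducible $G$-module with highest weight $\lambda_i$ vanish on $\mathfrak z$ and on $\mathfrak t_j$ for $j\neq i$. Its trace form is nondegenerate on $\mathfrak t_i$. Likewise, the elements of a basis of $\mathfrak z^*$, extended by zero on the $\mathfrak t_i$, lift to characters of $G$. The direct sum of all these representations has nondegenerate trace form.

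In general, the torsion subgroup of $Y/\mathbb Z\Phi^\vee$ has order $m$ prime to $p$. Choose $Y'\subseteq Y$ of index $m$, containing $\mathbb Z\Phi^\vee$, with $Y'/\mathbb Z\Phi^\vee$ torsion-free. Then $Y'/pY'=Y/pY$, and the dual lattice $X'$ satisfies $mX'\subseteq X$.

The previous case gives a representation of the group with cocharacter lattice $Y'$ whose trace form is nondegenerate. Let $\sum a_\lambda e^\lambda$ be its character. Then $\sum a_\lambda e^{m\lambda}\in\mathbb Z[X]^W$ is the character of a virtual $G$-module. Its form on $Y/pY$ is $m^2$ times the previous one. Adding multiples of $p$ to the coefficients of the irreducible modules gives an actual $G$-module with the same form. ∎
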